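\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathpazo}
\usepackage[vmargin=2.7cm, hmargin=2.8cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{corr}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\cball}[2]{B_{#2}[#1]}

\title{Zeros of Stern polynomials via an invariant disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Stern polynomials are determined by $S_0(\lm)=0$, $S_1(\lm)=1$, and
\[
S_{2n}(\lm)=\lm S_n(\lm),\qquad S_{2n+1}(\lm)=S_n(\lm)+S_{n+1}(\lm).
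\]
Altizio showed that for $n\geq1$ they have no roots in the disk $\{|z-2|\leq 1\}$, and deduced that $S_p$ is irreducible for every prime $p$. We give a short elementary proof of his theorem, by an induction which shows that $|S_{n+1}(z)-S_{n-1}(z)|\leq 3|S_n(z)|$ on this disk for all odd $n$. In a separate section, we use the same induction to prove the conjecture of Dilcher, Kidwai, and Tomkins that all roots have real part less than $1$.
\end{abstract}

\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction}

Klav\v{z}ar, Milutinovi\'c, and Petr \cite{KMP} introduced the polynomials $S_n(\lm)$ given by $S_0(\lm)=0$, $S_1(\lm)=1$, and
\begin{equation}\label{eqn:def}
S_{2n}(\lm)=\lm S_n(\lm),\qquad S_{2n+1}(\lm)=S_n(\lm)+S_{n+1}(\lm).
\end{equation}
At $\lm=1$ they reduce to Stern's diatomic sequence. Ulas and Ulas \cite{Ulas} studied their arithmetic, and Gawron \cite{Gawron} proved that for $n\geq 1$ their rational roots all belong to $\{0,-1,-\frac12,-\frac13\}$. Dilcher, Kidwai, and Tomkins \cite{DKT} considered the complex roots. They proposed the following statement (see also \cite[Conjecture 1]{Altizio}) and verified it for several families of indices.

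\begin{conj}\label{conj:half}
For $n\geq 1$, every root of $S_n(\lm)$ has real part less than $1$.
\end{conj}

Altizio's main theorem in \cite{Altizio} excludes roots from a disk tangent to the line $\Re z=1$.

\begin{thm}[Altizio]\label{thm:disk}
If $n\geq1$ and $|z-2|\leq 1$, then $S_n(z)\neq0$.
\end{thm}

As he observed, this settles a conjecture from \cite{Ulas}.

\begin{corr}[Altizio]\label{cor:prime}
If $p$ is prime, then $S_p(\lm)$ is irreducible over $\Q$.
\end{corr}

Altizio applies the Parabola Theorem to a continued fraction due to Reznick and to Schinzel \cite{Schinzel}. Checking its hypothesis requires delicate lower bounds for geometric series, which rest on an inequality of Tao and on a table of numerically computed minima. The proof then places five auxiliary regions inside a parabola and finishes with seven cases.

We give a proof of Theorem \ref{thm:disk} that needs none of these ingredients. It shows by induction that, for $|z-2|\leq1$ and odd $n$,
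\begin{equation}\label{eqn:main}
S_n(z)\neq 0\qquad\text{and}\qquad |S_{n+1}(z)-S_{n-1}(z)|\leq 3|S_n(z)|.
\end{equation}
The two ratios $S_{n\pm1}(z)/S_n(z)$ add up to $z$, so a disk centered at $z/2$ contains both as soon as it contains one. We are therefore free to work with whichever of $n\pm1$ is divisible by $4$. This choice leaves enough room for crude estimates, and the only tools required are the inequalities of Bernoulli and Cauchy--Schwarz. Sections \ref{sec:prelim}--\ref{sec:proof} contain the complete proof.

With more work, the same induction reaches the whole half-plane.

\begin{thm}\label{thm:half}
Conjecture \ref{conj:half} is true.
\end{thm}

We prove this in Section \ref{sec:half}, which is not needed for Theorem \ref{thm:disk}. We know of no earlier proof of Theorem \ref{thm:half}, and of no proof of Theorem \ref{thm:disk} other than Altizio's.

Several of the ideas below have precedents. Gawron \cite{Gawron} also proves nonvanishing by an inductive inequality between neighboring terms. Value sets are a standard tool for continued fractions \cite[Chapter 3]{LW}, and Altizio applied them to this problem. His proof also uses real parts of negative powers of $z$, the identity $z^k=1+(z-1)(1+\cdots+z^{k-1})$, and the Bernoulli estimate in Lemma \ref{lem:geom}. Our choice of neighbor is analogous to the way nearest-integer continued fractions avoid the partial quotient $1$.

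\section{Stern Polynomial Preliminaries}\label{sec:prelim}

\paragraph{Notation.} As in \cite{Altizio}, put $(\lm)_k=1+\lm+\cdots+\lm^{k-1}$, let $\cball cr$ be the closed disk with center $c$ and radius $r$, and let $\calB=\cball21$. Given $z\in\C\setminus\{0\}$, we write
\[
R=|z|,\qquad \theta=|\arg z|\in[0,\pi],\qquad \zeta=1/z,\qquad w=z-1.
\]

The following identities are known; see \cite[Section 2]{Ulas} for the first two.

\begin{prop}\label{prop:identities}
Let $m,k\geq1$ be integers and let $\eps=\pm1$.
\begin{enumerate}
\item If $m$ is odd, then $S_{m-1}+S_{m+1}=\lm S_m$.
\item $S_{2^km}=\lm^kS_m$ and $S_{2^km+\eps}=(\lm)_kS_m+S_{m+\eps}$.
\item $S_m(2)=m$.
\end{enumerate}
\end{prop}

\begin{proof}
For part 1, note that $S_{2j}+S_{2j+2}=\lm(S_j+S_{j+1})=\lm S_{2j+1}$. Part 2 follows by iterating $S_{2j}=\lm S_j$ and $S_{2j+\eps}=S_j+S_{j+\eps}$. Part 3 follows from \eqref{eqn:def} by induction.
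\end{proof}

\section{Symmetric Value Sets}

Fix $z\neq0$. Part 2 of Proposition \ref{prop:identities} leads to the M\"obius maps
\[
f_k(x)=\frac{z^k}{(z)_k+x}.
\]
We say that $f_k(x)$ lies in a subset of $\C$ only if its denominator is nonzero.

\begin{defn}
A set $X\subseteq\C$ is a \textbf{symmetric value set} at $z$ if $0\in X$, $z-X=X$, and $f_k(X)\subseteq X$ for every $k\geq2$.
\end{defn}

Nothing is required of $f_1$. This matters, because at $z=1$ the set we use will contain the pole of $f_1$.

\begin{prop}\label{prop:criterion}
Let $X$ be a symmetric value set at $z$. Then $S_n(z)\neq0$ for all $n\geq1$, and $S_{n\pm1}(z)/S_n(z)\in X$ for all odd $n$.
\end{prop}

\begin{proof}
Since $S_{2n}(z)=zS_n(z)$, it suffices to treat odd $n$, which we do by induction. For $n=1$ the two ratios are $0$ and $z$. Every odd $n\geq3$ is adjacent to a multiple of $4$, so
\begin{equation}\label{eqn:split}
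n=2^km+\eps\qquad\text{with } k\geq2,\quad \eps=\pm1,\quad m<n \text{ odd}.
\end{equation}
By induction, $S_m(z)\neq0$ and $x=S_{m+\eps}(z)/S_m(z)\in X$. Proposition \ref{prop:identities} now gives
\[
S_n(z)=S_m(z)\big((z)_k+x\big)\neq0,\qquad
\frac{S_{n-\eps}(z)}{S_n(z)}=f_k(x)\in X,\qquad
\frac{S_{n+\eps}(z)}{S_n(z)}=z-f_k(x)\in X.\qedhere
\]
\end{proof}

We have two ways to locate $f_k(x)$.

\begin{lemma}\label{lem:tests}
Let $v=1+\zeta+\cdots+\zeta^{k-1}+\zeta^{k-1}x$.
\begin{enumerate}
\item[(a)] If $\Re v\geq1$, then $f_k(x)\in\cball{z/2}{R/2}$.
\item[(b)] If $|(z)_k+x|\geq|1-wx|$, then $f_k(x)\in\cball w1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $f_k(x)=z/v$, and $\Re v\geq1$ implies $|\frac1v-\frac12|\leq\frac12$. For (b), use
\begin{equation}\label{eqn:division}
z^k=w\big((z)_k+x\big)+(1-wx).
\end{equation}
As $z\neq0$, this identity and the hypothesis force $(z)_k+x\neq0$. Dividing by $(z)_k+x$ gives $|f_k(x)-w|\leq1$.
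\end{proof}

Theorem \ref{thm:disk} is thus reduced to finding a symmetric value set at each $z\in\calB$. Before doing so, we recall Altizio's deduction of the corollary.

\begin{proof}[Proof (Corollary \ref{cor:prime})]
If $P\in\Z[\lm]$ is a nonconstant factor of $S_p$, with leading coefficient $c$ and roots $\mu_j$, then $|P(2)|=|c|\prod_j|2-\mu_j|>1$ by Theorem \ref{thm:disk}. Since $S_p(2)=p$ is prime, $S_p$ is not a product of two such factors. Gauss's Lemma completes the proof.
\end{proof}

\section{Bounding Geometric Series on $\calB$}

The condition $z\in\calB$ is equivalent to $4\Re z\geq R^2+3$. It implies
\begin{equation}\label{eqn:facts}
1\leq\Re z\leq R\leq3,\qquad 1+2|w|^2\leq R^2,\qquad \theta\leq\tfrac\pi6,\qquad \theta\leq|w|.
\end{equation}
Indeed, the first chain is clear, and the others follow in turn from $1+2|w|^2=2R^2+3-4\Re z$, from $\cos\theta\geq\frac{R^2+3}{4R}\geq\frac{\sqrt3}2$, and from $\theta\leq\tan\theta\leq|\Im z|$.

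\begin{lemma}\label{lem:geom}
If $z\in\calB$ and $(k-1)\theta>\frac\pi2$, then $|(z)_k|\geq4R$.
\end{lemma}

\begin{proof}
By \eqref{eqn:facts}, the hypothesis forces $k\geq5$ and $w\neq0$. We must show that $|z^k-1|\geq4R|w|$. Bernoulli's Inequality gives
\[
R^{k-1}\geq(1+2|w|^2)^{(k-1)/2}\geq1+(k-1)|w|^2.
\]
If $(k-1)|w|\geq4$, then
\[
|z^k-1|\geq R^k-R\geq R(k-1)|w|^2\geq4R|w|.
\]
Otherwise $\frac\pi2<k\theta\leq(k-1)|w|+\theta<4+\frac\pi6<\frac{3\pi}2$. Then $\Re z^k<0$, so
\[
|z^k-1|\geq R^k\geq R(1+4|w|^2)\geq4R|w|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:disk}}\label{sec:proof}

\begin{proof}[Proof (Theorem \ref{thm:disk})]
Let $z\in\calB$. By Proposition \ref{prop:criterion}, it suffices to show that
\[
D=\cball{z/2}{3/2}
\]
is a symmetric value set. Clearly $z-D=D$. Since $R\leq3$ and $|w-\frac z2|=\frac12|z-2|\leq\frac12$, the disk $D$ contains $0$ and both of the disks in Lemma \ref{lem:tests}. It remains to check that each pair $x\in D$, $k\geq2$ satisfies one of the two hypotheses of that lemma.

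\begin{itemize}
\item $\boldsymbol{(k-1)\theta\leq\pi/2{:}}$ We verify (a). Since $|x-\frac z2|\leq\frac32$,
\[
\Re v-1\geq\Re\big(\zeta+\cdots+\zeta^{k-1}+\tfrac12\zeta^{k-2}\big)-\tfrac32R^{1-k}.
\]
For $k=2$, the inequality $4\Re z\geq R^2+3$ shows that the right side is at least
\[
\frac{R^2+3}{4R^2}+\frac12-\frac3{2R}=\frac34\Big(1-\frac1R\Big)^2\geq0.
\]
For $k\geq3$, every power of $\zeta$ in the sum has nonnegative real part, and the first two already suffice:
\[
\Re\zeta+\Re\zeta^2=\frac{\Re z+\cos2\theta}{R^2}\geq\frac3{2R^2}\geq\tfrac32R^{1-k}.
\]

\item $\boldsymbol{(k-1)\theta>\pi/2{:}}$ We verify (b). We have $|x|\leq\frac12(R+3)\leq3$, and Cauchy--Schwarz gives $5+6|w|\leq\sqrt{43}\,\sqrt{1+2|w|^2}\leq7R$. By Lemma \ref{lem:geom},
\[
|x|+|1-wx|\leq\tfrac12(R+3)+1+3|w|\leq4R\leq|(z)_k|.
\]
Hence $|(z)_k+x|\geq|1-wx|$.\qedhere
\end{itemize}
\end{proof}

By part 1 of Proposition \ref{prop:identities}, the resulting inclusion $S_{n+1}(z)/S_n(z)\in D$ is exactly the inequality in \eqref{eqn:main}.

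\section{Extension to the Half-Plane}\label{sec:half}

To prove Theorem \ref{thm:half}, we find symmetric value sets along the line $\Re z=1$ and then show that roots cannot cross this line. In the next two subsections $z=1+it$ with $t>0$, and we put $r=1/R$. Thus
\[
w=it,\qquad 1-w=\bar z,\qquad t=\tan\theta,\qquad r=\cos\theta,\qquad \Re\zeta=r^2.
\]

\subsection{Small Imaginary Part}

\begin{prop}\label{prop:small}
If $0<t\leq1$, then $X=\cball11\cup\cball w1$ is a symmetric value set at $z$.
\end{prop}

\begin{proof}
Both disks contain $0$, and $x\mapsto z-x$ exchanges them. Let $x\in X$.

\begin{itemize}
\item $\boldsymbol{k=2{:}}$ Here $v-1=\zeta(1+x)$ lies in $\cball{2\zeta}r$ or in $\cball1r$. Since $\frac12<r<1$, both disks lie in the right half-plane. So $y=f_2(x)\in\cball{z/2}{R/2}$ by Lemma \ref{lem:tests}(a). The points $1$ and $w$ are the ends of a diameter of this last disk. Therefore $|y-1|^2+|y-w|^2\leq R^2\leq2$, and $y\in X$.

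\item $\boldsymbol{k\geq3{:}}$ The number $\beta=1-wx$ lies in $\cball{\bar z}t$ or in $\cball{z\bar z}t\subseteq z\cdot\cball{\bar z}t$. In particular $\beta\neq0$, and
\[
q\coloneqq z^k/\beta=z^j/\gamma\qquad\text{for some } j\in\{k-1,k\}\text{ and }\gamma\in\cball{\bar z}t.
\]
As $t=R\sin\theta$, we have $-2\theta\leq\arg\gamma\leq0$. Hence $q$ has an argument $\psi$ with
\[
j\theta\leq\psi\leq(j+2)\theta,\qquad\text{and}\qquad |q|\geq\frac{R^j}{R+t}=\frac{R^{j-1}}{1+rt}.
\]
By \eqref{eqn:division}, $w((z)_k+x)=\beta(q-1)$. So Lemma \ref{lem:tests}(b) applies once we know that $|q-1|\geq t$.

Suppose instead that $|q-1|<t$. Then $|q|<1+t$, and $\psi$ differs from a multiple of $2\pi$ by less than $\alpha=\arcsin t$. Since $t\leq\frac{2t}{1+t^2}=\sin2\theta$ and $2\theta\leq\frac\pi2$, we have $\alpha\leq2\theta\leq\psi$. The multiple is therefore positive, so
\begin{equation}\label{eqn:turn}
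(j+2)\theta+\alpha>2\pi.
\end{equation}
As $\theta\leq\frac\pi4$ and $\alpha\leq\frac\pi2$, this forces $j\geq5$. Bernoulli's Inequality and AM--GM now give
\[
1+\frac{j-1}4\,t^2\leq R^{(j-1)/2}<\sqrt{(1+t)(1+rt)}\leq1+\frac{1+r}2\,t,
\]
that is, $(j-1)t<2(1+r)$. This has two consequences. First, $2t<1+r$. Since $t\geq0.88$ would give $r<0.76$, we get $t<0.88$ and hence $\alpha<1.08$. Second,
\[
(j-1)\theta<\frac{2\theta(1+r)}t=2\theta\cot\tfrac\theta2\,\cos\theta\leq4\cos\theta.
\]
The function $4\cos\theta+3\theta$ increases on $[0,\frac\pi4]$, so
\[
(j+2)\theta+\alpha<2\sqrt2+\tfrac{3\pi}4+1.08<6.27<2\pi,
\]
contradicting \eqref{eqn:turn}.\qedhere
\end{itemize}
\end{proof}

\subsection{Large Imaginary Part}

\begin{prop}\label{prop:large}
If $t\geq1$ and $\rho=1+\frac R2$, then $X=\cball{z/2}\rho$ is a symmetric value set at $z$.
\end{prop}

\begin{proof}
Clearly $0\in X=z-X$. Let $x\in X$.

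\begin{itemize}
\item $\boldsymbol{k\in\{2,3\}{:}}$ It suffices to show that $(1+r)\Re v\geq1$. For then $1/v$ lies in the disk with diameter $[0,1+r]$, so $|\frac1v-\frac12|\leq\frac12+r$ and $f_k(x)=z/v\in X$. For $k=2$,
\[
\Re v\geq\tfrac32+r^2-r\rho=1-r+r^2,
\]
so $(1+r)\Re v\geq1+r^3$. For $k=3$, since $\Re\zeta^2=2r^4-r^2$,
\[
\Re v\geq1+\tfrac32r^2+(2r^4-r^2)-r^2\rho=1-\tfrac12r-\tfrac12r^2+2r^4,
\]
so $(1+r)\Re v\geq1+\frac r2\big((1-r-r^2)^2+2r^3+3r^4\big)$.

\item $\boldsymbol{k\geq4{:}}$ Put
\[
H_k=(z)_k+\tfrac z2,\qquad c=1-\tfrac12wz=\tfrac12\bar z(1+z),\qquad b=\tfrac12R(R+1).
\]
Then $H_{k+1}=zH_k+c$ and $|c|\leq b$. We claim that $|H_k|\geq3b$ for all $k\geq4$. From $H_4=\frac92-4t^2+i(\frac{13}2t-t^3)$ we find $|H_4|^2=R^6+\frac{13}4R^2+16$, and so
\[
4\big(|H_4|^2-9b^2\big)=(R^2-3)^2(2R^2+3)+2\big(R^3-\tfrac92\big)^2+4R^2-\tfrac72>0.
\]
If $|H_k|\geq3b$, then $|H_{k+1}|\geq(3R-1)b\geq3b$ because $R\geq\sqrt2$. This proves the claim.

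Using $R\geq\sqrt2$ again, we have $(1+t)\rho\leq\sqrt2R(1+\frac R2)\leq R(R+1)=2b$. Therefore
\[
|(z)_k+x|\geq3b-\rho\geq b+t\rho\geq\big|c-w(x-\tfrac z2)\big|=|1-wx|.
\]
By Lemma \ref{lem:tests}(b), $f_k(x)\in\cball w1$. This disk lies in $X$, since $|w-\frac z2|=\frac R2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{thm:half}}

\begin{proof}[Proof (Theorem \ref{thm:half})]
It suffices to treat odd $n$. We use induction, the case $n=1$ being trivial. For $n\geq3$, write $n=2^km+\eps$ as in \eqref{eqn:split}, and set
\[
P_s(\lm)=(\lm)_kS_m(\lm)+sS_{m+\eps}(\lm),\qquad 0\leq s\leq1.
\]
Then $P_1=S_n$. All roots of $P_0$ have real part less than $1$, by the inductive hypothesis and because the roots of $(\lm)_k$ are roots of unity other than $1$.

Stern polynomials have nonnegative coefficients, so part 1 of Proposition \ref{prop:identities} gives $\deg S_{m+\eps}\leq1+\deg S_m\leq\deg P_0$. Thus every $P_s$ has the same degree as $P_0$, and the roots of $P_s$ vary continuously with $s$. It remains to show that no $P_s$ vanishes on the line $\Re z=1$.

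Certainly $P_s(1)>0$, so by conjugation we may assume $z=1+it$ with $t>0$. Let $X$ be the set from Proposition \ref{prop:small} or \ref{prop:large}. By Proposition \ref{prop:criterion}, $S_m(z)\neq0$ and $x=S_{m+\eps}(z)/S_m(z)\in X$. Since $X$ is a union of disks containing $0$, we also have $sx\in X$. Hence
\[
P_s(z)=S_m(z)\big((z)_k+sx\big)\neq0.\qedhere
\]
\end{proof}

\section{Comments and Future Work}

The constant $3$ in \eqref{eqn:main} is attained at $z=3$ and $n=1$. The bound in Theorem \ref{thm:half} is also best possible, because the roots $e^{\pm2\pi i/k}$ of $S_{2^k-1}=(\lm)_k$ tend to $1$.

The estimates of Section \ref{sec:half} leave some room, so there should be a larger zero-free region extending to the left of the line $\Re z=1$ away from the point $1$. It would be interesting to determine its boundary.

\end{document}
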